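\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{procedure}{Procedure}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\degr}{degr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\spn}{span}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Hawkes's formula for the rational $q,t$-Catalan polynomial]{A short proof of Hawkes's formula for the rational $q,t$-Catalan polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hawkes conjectured that the rational $q,t$-Catalan polynomial $\mathcal C_{r/s}$ is a signed sum of symmetric strings of monomials, one for each maximal Dyck path. With the help of a computer, he proved this in the top $21$ degrees when $r\equiv1 \pmod s$. We give a short self-contained proof for all coprime $r,s$ and all degrees. We also show that the decomposition into strings that he proposed always exists.
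\end{abstract}

\maketitle

\section{Introduction}

Fix coprime integers $r\ge1$ and $s\ge2$. A \emph{Dyck path} is a path of unit north and east steps from $(0,0)$ to $(s,r)$ that never rises above the diagonal joining these points. It is \emph{maximal} if it has a vertex $(a,b)$ with $ra-sb=1$, that is, if it visits the lattice point nearest to the diagonal from below. Write $\mathbf D$ for the set of Dyck paths and $\mathbf T$ for the set of maximal ones. Loehr and Warrington \cite{LW09} introduced the polynomial
\[
\mathcal C_{r/s}(q,t)=\sum_{\pi\in\mathbf D}q^{\area(\pi)}t^{\dinv(\pi)},
\]
whose two statistics are recalled in section 2. Put
\[
\sym(a,b)=\frac{q^{b+1}t^a-q^at^{b+1}}{q-t}.
\]
For $a\le b$ this is the string $q^at^b+q^{a+1}t^{b-1}+\dots+q^bt^a$, and for $a>b$ it is $-\sym(b+1,a-1)$. Hawkes \cite{H22} conjectured that
\begin{equation}\label{formula}
\mathcal C_{r/s}(q,t)=\sum_{\pi\in\mathbf T}\sym\bigl(\area(\pi),\dinv(\pi)\bigr).
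\end{equation}

\begin{example}\label{first}
For $r=3$ and $s=4$ there are five Dyck paths, and the first two are maximal.
{\small
\[
\begin{array}{c|ccccc}
&\mathtt{EENENEN}&\mathtt{EEENNEN}&\mathtt{EENEENN}&\mathtt{EEENENN}&\mathtt{EEEENNN}\\ \hline
\area&0&1&1&2&3\\
\dinv&3&1&2&1&0
\end{array}
\]}
Thus $\mathcal C_{3/4}=\sym(0,3)+\sym(1,1)$. The three other paths contribute $q(t^2+qt+q^2)$, which is $q$ times a symmetric polynomial.
\end{example}

Let $M$ be the number of unit boxes inside the triangle with corners $(0,0)$, $(s,0)$, $(s,r)$. Let $\mathbf D^d$ and $\mathbf T^d$ consist of the paths in $\mathbf D$ and $\mathbf T$ with $\area+\dinv=M-d$. Hawkes approached the part of \eqref{formula} of degree $M-d$ through the following task.

\begin{procedure}[\cite{H22}]\label{pro}\leavevmode
\begin{enumerate}
\item Partition $\mathbf D^d$ into strings, one starting at each element of $\mathbf T^d$, so that each move along a string raises $\area$ by $1$ and lowers $\dinv$ by $1$.
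\item Find a bijection from $\mathbf T^d$ to the set of last elements of the strings that exchanges $\area$ and $\dinv$.
\end{enumerate}
\end{procedure}

For $r\equiv1\pmod s$ and any bound $d^*$, he reduced Procedure \ref{pro} for $d\le d^*$ to a finite computation \cite[Result 1]{H22}. Running the computation for $d^*=20$ proved \eqref{formula} in those degrees \cite[Theorem 2]{H22}. We remove the congruence, the bound and the computation.

\begin{result}\label{res}
Formula \eqref{formula} holds for all coprime $r,s$. One set of instructions carries out Procedure \ref{pro} for every $(r,s,d)$.
\end{result}

The starting point is visible in Example \ref{first}. Formula \eqref{formula} follows from two symmetries in $q$ and $t$: that of $\mathcal C_{r/s}$, and that of $q^{-1}$ times the sum over the non-maximal paths. The non-maximal paths are the paths under a slightly lowered diagonal, so a single constant term identity (Theorem \ref{ct}) proves both.

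These two symmetries are not new. The first goes back to Garsia and Haglund \cite{GH02} for $r=s+1$ and to Mellit \cite{Mel21} in general. Both follow from the shuffle theorem for paths under any line of Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS}, although we have not seen it noted that this settles \eqref{formula}. Constant terms with the kernel of Theorem \ref{ct} are due to Gorsky and Negu\c t \cite{GN15}; see also \cite{GHSR}. For $r=s+1$, the first symmetry was proved combinatorially for small $d$ in \cite{LLL18,HLLL20}. In that case it has recently received an elementary proof \cite{BHLYa} and bijective proofs \cite{H26,BHLYb}.

The closest earlier work is \cite{BHMPS}, and we take our plan from it: expand the kernel by a Cauchy identity for nonsymmetric Hall--Littlewood polynomials, so that each surviving term is a path. Two changes make the argument short.
\begin{itemize}
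\item We use one variable for each step of the path, instead of one for each column. Then $\dinv$ comes from multiplication by $\prod(1+x_i)$, which can be read off from leading terms. No LLT polynomials or symmetric function theory are needed.
\item We define the polynomials by inverting a triangular matrix, and we index them directly by the real depths of the vertices. No Hecke algebra, braid relations or Bruhat order are needed, and translating all the depths just multiplies by a monomial.
\end{itemize}
Defining such polynomials by triangularity and orthogonality is standard, and our map $\sigma$ is a variant of the Demazure--Lusztig operator; see \cite{Mac03}. Real exponents appear in a related setting in \cite{SSV}, and depths are the levels used in \cite{ALW}. No result from these works is used in the proofs.

Our proof of the two symmetries is algebraic. The instructions in Result \ref{res} then match finite sets of equal size in lexicographic order, much as the base cases in \cite{H22} are matched by arbitrary choice. We make no claim about the particular strings that \cite{H22} builds from cyclic maps.

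\subsection{Contents}
\begin{itemize}
\item Section 2 expresses the statistics in terms of depths.
\item Section 3 defines two dual families of polynomials.
\item Section 4 proves their Cauchy identity.
\item Section 5 proves the Pieri rule that produces $\dinv$.
\item Section 6 deduces the constant term identity and Result \ref{res}.
\end{itemize}

\section{Dyck paths, depth, and area}

Put $n=r+s$ and $c=r/n$. The \emph{depth} of a point $(a,b)$ is $(ra-sb)/n$. For a lattice path from $(0,0)$ to $(s,r)$, let $h_0,\dots,h_n$ be the depths of its vertices. Then
\begin{equation}\label{steps}
h_0=h_n=0,\qquad h_i-h_{i-1}=\begin{cases}c&\text{if step $i$ is east,}\\ c-1&\text{if step $i$ is north.}\end{cases}
\end{equation}
Conversely, every sequence with $h_0=h_n=0$ and increments in $\{c,c-1\}$ comes from exactly one such path. We have $h_i\equiv ic\pmod 1$ and $\gcd(r,n)=1$, so the fractional parts of $h_1,\dots,h_{n-1}$ are $1/n,\dots,(n-1)/n$ in some order. The path lies in $\mathbf D$ exactly when $h_1,\dots,h_{n-1}\ge1/n$. It lies in $\mathbf D\setminus\mathbf T$ exactly when $h_1,\dots,h_{n-1}\ge2/n$.

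\begin{definition}
For $\pi\in\mathbf D$, $\area(\pi)$ is the number of whole boxes between $\pi$ and the diagonal. Each of the $M-\area(\pi)$ boxes under $\pi$ corresponds to a pair of steps: the north step in its row and the later east step in its column. Suppose that $a$ east steps and $l$ north steps lie strictly between these two. Then $\dinv(\pi)$ is the number of boxes under $\pi$ for which
\begin{equation}\label{hook}
sl<r(a+1)\qquad\text{and}\qquad ra<s(l+1).
\end{equation}
(Equality cannot occur in either, because $a+1<s$.)
\end{definition}

\begin{claim}\label{stats}
For $\pi\in\mathbf D$ we have $\area(\pi)=\sum_{i=1}^{n-1}\lfloor h_i\rfloor$ and
\[
\dinv(\pi)=\#\{1\le i<j\le n:\ h_i<h_j,\ h_{i-1}>h_{j-1}\}.
\]
\end{claim}

\begin{proof}
The upper left corners of the boxes counted by $\area$ are the points of positive depth reached from a vertex of $\pi$ by one or more moves $(-1,1)$. Each move lowers the depth by $1$, so vertex $i$ accounts for $\lfloor h_i\rfloor$ of them.

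If $h_i<h_j$ and $h_{i-1}>h_{j-1}$, then step $i$ is north and step $j$ is east, by \eqref{steps}. For a north step $i$ and a later east step $j$ we have $n(h_j-h_i)=r(a+1)-sl$ and $n(h_{i-1}-h_{j-1})=s(l+1)-ra$. Now compare with \eqref{hook}.
\end{proof}

The next claim serves only to match our notation with \cite[Conjecture 2]{H22}, which is phrased using a statistic $\degr$. Let $p_0,\dots,p_{s-1}$ be the numbers of north steps following the successive east steps, and put $\beta_{ij}=p_i+\dots+p_j-\frac rs(j-i+1)$. Then $\degr=\sum_{1\le i\le j<s-1}\gamma_{ij}$, where $\gamma_{ij}=\min(p_i,\lfloor\beta_{ij}\rfloor)$ if $\beta_{ij}>0$ and $\gamma_{ij}=\min(p_{i-1},\lfloor-\beta_{ij}\rfloor)$ if $\beta_{ij}<0$.

\begin{claim}\label{degr}
We have $\degr=M-\area-\dinv$.
\end{claim}

\begin{proof}
For $0\le i\le j<s-1$ and $1\le k\le p_i$, pair the $k$th north step of run $i$ with the east step after run $j$. This lists each box under the path once, with $a=j-i$ and $l=p_i+\dots+p_j-k$. The first inequality in \eqref{hook} fails when $k\le\beta_{ij}$. This is impossible for $i=0$, and it accounts for the terms $\gamma_{ij}$ with $\beta_{ij}>0$. The second fails when $i<j$ and $p_i-k+1\le-\beta_{i+1,j}$, which accounts for the terms $\gamma_{i+1,j}$ with $\beta_{i+1,j}<0$. They never both fail, so $\degr$ counts the boxes under the path that $\dinv$ does not.
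\end{proof}

\section{Two dual families of polynomials}

\emph{In sections 3 to 5, $n$ is an arbitrary positive integer and no paths appear.}

A \emph{polynomial} is a finite $\Q(t)$-linear combination of monomials $x^h=x_1^{h_1}\cdots x_n^{h_n}$ with $h\in\R^n$. It is \emph{ordinary} if all its exponents lie in $\N=\{0,1,\dots\}$. Put $|h|=h_1+\dots+h_n$ and $z_i=x_i/x_{i+1}$. Expand
\[
\Delta_n=\prod_{1\le i<j\le n}\frac{1-x_i/x_j}{1-tx_i/x_j}
\]
as a power series in $z_1,\dots,z_{n-1}$, and let $\langle f\rangle$ be the constant term of $f\Delta_n$.

We use two orders on exponents. First, write $h\le g$ if $x^{g-h}$ is an ordinary monomial in the $z_i$. That is, the partial sums of $g-h$ lie in $\N$ and the last one is $0$. Since $\langle x^{h-g}\rangle$ is the coefficient of $x^{g-h}$ in $\Delta_n$,
\begin{equation}\label{tri}
\langle x^{h-g}\rangle=0\ \text{ unless } h\le g,\qquad\text{and}\qquad\langle 1\rangle=1.
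\end{equation}

\begin{definition}
Call $h\in\R^n$ \emph{generic} if its entries are distinct modulo $1$. For generic $h$, write $g\prec h$ if $g\in h+\Z^n$, $|g|=|h|$, $g\ne h$, and the smallest number that is an entry of exactly one of $g$ and $h$ is an entry of $h$.
\end{definition}

This is a lexicographic order on sets of entries, so it totally orders the vectors of a given sum in $h+\Z^n$. It is unaffected if we permute the coordinates of both vectors in the same way, add one constant to all entries, or insert a common entry. If $g\prec h$ then $\min g\ge\min h$, so $h$ has finitely many predecessors.

\begin{claim}\label{EF}
For generic $h$ there are unique polynomials
\[
E_h\in x^h+\spn\{x^g:g\prec h\},\qquad F_h\in x^{-h}+\spn\{x^{-g}:g\prec h\}
\]
such that $\langle E_hx^{-g}\rangle=\langle x^gF_h\rangle=0$ for all $g\prec h$. Moreover:
\begin{enumerate}
\item $x^{-h}E_h$ and $x^hF_h$ are ordinary polynomials in the $z_i$ with constant term $1$.
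\item For $g\in h+\Z^n$, $\langle E_hF_g\rangle$ is $1$ if $g=h$ and $0$ otherwise.
\end{enumerate}
\end{claim}

\begin{proof}
On any finite set of exponents, the matrix $G_{g,g'}=\langle x^{g-g'}\rangle$ is unitriangular with respect to $\le$, by \eqref{tri}. So it has an inverse with the same property. Using the set $\{g:g\prec h\}$ gives uniqueness. Using the set $\{g:g\preceq h\}$, put
\[
E_h=\sum_g(G^{-1})_{h,g}\,x^g,\qquad F_h=\sum_g(G^{-1})_{g,h}\,x^{-g}.
\]
These satisfy (1). For $g\preceq h$, both $\langle E_hx^{-g}\rangle$ and $\langle x^gF_h\rangle$ are $1$ if $g=h$ and $0$ otherwise. This gives existence, and it gives (2) when $|g|=|h|$. When $|g|\ne|h|$, (2) holds by homogeneity.
\end{proof}

\begin{claim}\label{shift}
\leavevmode
\begin{enumerate}
\item For generic $h$ and real $c$, $F_{h+(c,\dots,c)}=(x_1\cdots x_n)^{-c}F_h$.
\item If $h\in\R^{n-1}$ has positive entries and $(h,0)$ is generic, then
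\[
E_{(h,0)}=E_h(x_1,\dots,x_{n-1}),\qquad F_{(0,h)}=F_h(x_2,\dots,x_n).
\]
\end{enumerate}
\end{claim}

\begin{proof}
In each case we check that the right side has the defining properties of the left side. For (1) this is immediate. In (2) the monomials are of the required form, since inserting a $0$ preserves $\prec$. Now let $(g,k)\prec(h,0)$, so that $k\ge0$. The series $\Delta_n$ is $\Delta_{n-1}(x_1,\dots,x_{n-1})$ plus terms with a negative power of $x_n$. Hence $\langle E_hx^{-g}x_n^{-k}\rangle$ vanishes if $k>0$. If $k=0$ it equals $\langle E_hx^{-g}\rangle$ computed in $n-1$ variables, which vanishes because $g\prec h$. The same argument applies to $F$, since $\Delta_n$ is $\Delta_{n-1}(x_2,\dots,x_n)$ plus terms with a positive power of $x_1$.
\end{proof}

\section{The Cauchy identity}

Expand the following as a power series in the ratios $x_i/y_j$:
\[
K_n(x,y)=\frac{\prod_{1\le i<j\le n}(1-tx_i/y_j)}{\prod_{1\le i\le j\le n}(1-x_i/y_j)}.
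\]

\begin{claim}\label{cauchy}
If $\theta\in\R^n$ is generic and $\max\theta-\min\theta<1$, then
\[
\sum_{h\in\theta+\N^n}E_h(x)F_h(y)=x^\theta y^{-\theta}K_n(x,y).
\]
\end{claim}

\begin{proof}
Let $\langle\ \rangle_y$ denote the bracket taken in the $y$ variables. We first show that every ordinary polynomial $f$ satisfies
\begin{equation}\label{repro}
\langle f(y)K_n(x,y)\rangle_y=f(x).
\end{equation}
The factors of $f(y)K_n(x,y)\Delta_n(y)$ that involve $y_1$ are
\[
\frac1{1-x_1/y_1}\cdot f(y)\prod_{j>1}\frac{1-y_1/y_j}{1-ty_1/y_j}.
\]
The expression after the dot is a power series in $y_1$, so taking the constant term in $y_1$ amounts to setting $y_1=x_1$ in it. The product over $j>1$ then cancels the remaining factors of $K_n$ that involve $x_1$. What is left is $f(x_1,y_2,\dots,y_n)K_{n-1}\Delta_{n-1}$, with $K_{n-1}$ and $\Delta_{n-1}$ in the variables of index at least $2$. So \eqref{repro} follows by induction.

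The set $U=\theta+\N^n$ consists of the $h\in\theta+\Z^n$ with $\min h\ge\min\theta$. It therefore contains all predecessors of its elements. It follows that $x^{-\theta}E_h$ is ordinary for $h\in U$, and that the $F_h(y)$ with $h\in U$ are a basis of $\spn\{y^{-h}:h\in U\}$. Working one degree at a time, we can thus write
\[
x^\theta y^{-\theta}K_n(x,y)=\sum_{h\in U}A_h(x)F_h(y)
\]
for some polynomials $A_h$. Multiply by $E_h(y)$ and apply $\langle\ \rangle_y$. The right side becomes $A_h(x)$ by Claim \ref{EF}(2). The left side becomes $E_h(x)$ by \eqref{repro} with $f(y)=y^{-\theta}E_h(y)$.
\end{proof}

\section{The exchange map and the Pieri rule}

Fix $1\le i<n$ and put $z=z_i$. A bar denotes the exchange of coordinates $i$ and $i+1$. Let $R=\Q(t)[x_1^{\pm1},\dots,x_n^{\pm1}]$, and let $S$ be the subring fixed by exchanging $x_i$ and $x_{i+1}$. Then $R=S+x_iS=S+x_{i+1}S$.

\begin{definition}
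For generic $h$, put $\delta=h_i-h_{i+1}$, so that $x^h=z^\delta x^{\bar h}$. Define
\begin{equation}\label{sigma}
\sigma(x^h)=\frac{(1-tz)\,x^{\bar h}-(1-t)\,z^{\lceil\delta\rceil-\delta}\,x^h}{1-z}
=x^{\bar h}\Bigl(t+(1-t)\frac{1-z^{\lceil\delta\rceil}}{1-z}\Bigr),
\end{equation}
and extend linearly. Put $\kappa(h)=1$ if $\delta>0$ and $\kappa(h)=t$ if $\delta<0$.
\end{definition}

The exponent $\lceil\delta\rceil-\delta$ is constant on $h+\Z^n$. So the first expression in \eqref{sigma} shows that $\sigma$ commutes with multiplication by elements of $S$. The second shows that
\begin{equation}\label{lead}
\sigma(x^h)\in\kappa(h)\,x^{\bar h}+\spn\{z^kx^{\bar h}:k\in\Z\text{ strictly between $0$ and $\delta$}\}.
\end{equation}

\begin{claim}\label{exchange}
Let $h$ be generic.
\begin{enumerate}
\item If $f\in x^hR$ and $f'\in x^{-h}R$, then $\langle\sigma(f)\sigma(f')\rangle=t\langle ff'\rangle$.
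\item We have $\sigma(E_h)=\kappa(h)E_{\bar h}$ and $\sigma(F_h)=\kappa(-h)F_{\bar h}$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) After changing $h$ by an integer vector we may assume $0<\delta<1$. Write $f=(a+bx_{i+1})x^h$ and $f'=(a'+b'x_i)x^{-h}$ with $a,b,a',b'\in S$. For each of $x^h$, $x_{i+1}x^h$, $x^{-h}$ and $x_ix^{-h}$, the span in \eqref{lead} is zero. Hence $\sigma(f)=(a+tbx_i)x^{\bar h}$ and $\sigma(f')=(ta'+b'x_{i+1})x^{-\bar h}$, so that
\[
\sigma(f)\sigma(f')-tff'=(ab'-ta'b)(x_{i+1}-tx_i).
\]
Now $(x_{i+1}-tx_i)\Delta_n$ is $x_{i+1}-x_i$ times the factors of $\Delta_n$ indexed by pairs other than $(i,i+1)$. Exchanging $x_i$ and $x_{i+1}$ permutes those factors. So the displayed expression times $\Delta_n$ changes sign under the exchange, and its constant term is $0$.

(2) In the exponent of each $z^kx^{\bar h}$ in \eqref{lead}, entries $i$ and $i+1$ lie strictly between $h_i$ and $h_{i+1}$, and the other entries are those of $h$. Thus, for either choice of sign,
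\[
\sigma(x^{\pm h})\in\kappa(\pm h)\,x^{\pm\bar h}+\spn\{x^{\pm g}:g\prec\bar h\}.
\]
The same holds for each predecessor of $h$, and the bar preserves $\prec$. By triangularity, $\sigma$ maps $\spn\{x^{\pm g}:g\prec h\}$ onto $\spn\{x^{\pm g}:g\prec\bar h\}$. Together with (1), this shows that $\sigma(E_h)/\kappa(h)$ and $\sigma(F_h)/\kappa(-h)$ have the defining properties of $E_{\bar h}$ and $F_{\bar h}$.
\end{proof}

Put $e=(1+x_1)\cdots(1+x_n)$ and $\inv(h,g)=\#\{j<k:\ h_j<h_k,\ g_j>g_k\}$.

\begin{claim}\label{pieri}
For generic $h$ and $g\in h+\Z^n$,
\[
\langle eE_hF_g\rangle=\begin{cases}t^{\inv(h,g)}&\text{if }g-h\in\{0,1\}^n,\\0&\text{otherwise.}\end{cases}
\]
\end{claim}

\begin{proof}
Since $e\in S$, Claim \ref{exchange} gives
\[
t\,\langle eE_hF_g\rangle=\kappa(h)\kappa(-g)\,\langle eE_{\bar h}F_{\bar g}\rangle .
\]
The ratio $\kappa(h)\kappa(-g)/t$ is $t$ if $h_i<h_{i+1}$ and $g_i>g_{i+1}$, is $t^{-1}$ if both inequalities are reversed, and is $1$ otherwise. So it equals $t^{\inv(h,g)-\inv(\bar h,\bar g)}$. As $i$ was arbitrary, $t^{-\inv(h,g)}\langle eE_hF_g\rangle$ is unchanged when the coordinates of $h$ and $g$ are permuted in the same way. We may therefore assume that $u=g-h$ is weakly increasing. Then $\inv(h,g)=0$.

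By Claim \ref{EF}(1), $E_hF_g\Delta_n=x^{-u}P$, where $P$ is a power series in $z_1,\dots,z_{n-1}$ with constant term $1$. So $\langle eE_hF_g\rangle$ is the sum, over $v\in\{0,1\}^n$, of the coefficient of $x^{u-v}$ in $P$. Only $v\le u$ can contribute, and this forces $u_1\ge v_1\ge0$ and $u_n\le v_n\le1$. Hence the sum is $0$ unless $u=(0,\dots,0,1,\dots,1)$. In that case the only $v\in\{0,1\}^n$ with $v\le u$ is $u$ itself, and the sum is $1$.
\end{proof}

\section{The conjecture and its proof}

We return to $n=r+s$ and $c=r/n$. Let
\[
W=\prod_{1\le i<j\le n}\frac{1-x_i/x_j}{(1-qx_i/x_j)(1-tx_i/x_j)}\ \prod_{\substack{1\le i<j\le n\\ j>i+1}}(1-qt\,x_i/x_j).
\]
This is a power series in $z_1,\dots,z_{n-1}$ whose coefficients are polynomials symmetric in $q$ and $t$. Define
\[
\mathcal N(q,t)=\sum_{\pi\in\mathbf D\setminus\mathbf T}q^{\area(\pi)-1}t^{\dinv(\pi)}.
\]

\begin{theorem}\label{ct}
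Let $k\in\{1,2\}$. For $1\le i<n$, let $\theta_i$ be the least number that is at least $k/n$ and congruent to $ic$ modulo $1$. Then the constant term of
\begin{equation}\label{integrand}
e\,(x_1\cdots x_n)^{-c}\,z_1^{\theta_1}\cdots z_{n-1}^{\theta_{n-1}}\,W
\end{equation}
is $\mathcal C_{r/s}(q,t)$ if $k=1$ and $\mathcal N(q,t)$ if $k=2$. In particular, both polynomials are symmetric in $q$ and $t$.
\end{theorem}

\begin{proof}
The vector $\theta\in\R^{n-1}$ is generic and has entries in $[k/n,k/n+1)$. Apply Claim \ref{cauchy} in $n-1$ variables, divide by $x^\theta y^{-\theta}$, and substitute $x_i\mapsto qx_i$ and $y_i\mapsto x_{i+1}$. Since
\[
W=\Delta_n\cdot K_{n-1}(qx_1,\dots,qx_{n-1};x_2,\dots,x_n)
\]
and $E_h$ is homogeneous of degree $|h|$, we obtain an identity of power series in $q$:
\[
z_1^{\theta_1}\cdots z_{n-1}^{\theta_{n-1}}\,W=\Delta_n\sum_{h\in\theta+\N^{n-1}}q^{|h|-|\theta|}E_h(x_1,\dots,x_{n-1})F_h(x_2,\dots,x_n).
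\]
For each $h$ in the sum put $h_0=h_n=0$ and
\[
h'=(h_1,\dots,h_n),\qquad h''=(h_0+c,\dots,h_{n-1}+c).
\]
Then $h'$ is generic and $h''\in h'+\Z^n$. By Claim \ref{shift}, the constant term of \eqref{integrand} is
\[
\sum_{h\in\theta+\N^{n-1}}q^{|h|-|\theta|}\,\langle eE_{h'}F_{h''}\rangle .
\]
By Claim \ref{pieri}, a term vanishes unless $h_{i-1}+c-h_i\in\{0,1\}$ for $1\le i\le n$. By \eqref{steps}, this says that $h_0,\dots,h_n$ are the depths of a path $\pi$. The paths that occur are exactly those with $h_1,\dots,h_{n-1}\ge k/n$. These form $\mathbf D$ if $k=1$ and $\mathbf D\setminus\mathbf T$ if $k=2$.

For such a path the bracket equals $t^{\inv(h',h'')}$, which is $t^{\dinv(\pi)}$ by Claim \ref{stats}. If $k=1$, then $\theta_i$ is the fractional part of $h_i$, so $|h|-|\theta|=\area(\pi)$. If $k=2$, then the one entry $1/n$ of $\theta$ is replaced by $1+1/n$, so $|h|-|\theta|=\area(\pi)-1$.
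\end{proof}

\begin{example}
Take $r=3$ and $s=4$, and put $A=q+t-1$ and $B=(1-q)(1-t)$. For $k=1$, expression \eqref{integrand} is $eW/(x_3x_5x_7)$. Its constant term is the sum of the coefficients of $1$, $z_3$, $z_5$, $z_3z_5$ and $z_3z_4z_5$ in $W$, namely
\[
1+A+A+A^2+(A^3-2AB-B)=q^3+q^2t+qt^2+t^3+qt.
\]
For $k=2$ it is $eW/(x_3x_6x_7)$, with constant term $1+A+(A^2-B)=q^2+qt+t^2$. Both agree with Example \ref{first}.
\end{example}

\begin{theorem}\label{main}
Formula \eqref{formula} holds for all coprime $r,s$. Equivalently, for every $d$,
\[
\sum_{\substack{\pi\in\mathbf D\\ \degr(\pi)=d}}q^{\area(\pi)}t^{M-d-\area(\pi)}
=\sum_{\substack{\pi\in\mathbf T\\ \degr(\pi)=d}}\sym\bigl(\area(\pi),M-d-\area(\pi)\bigr).
\]
\end{theorem}

\begin{proof}
Let $\mathcal T(q,t)=\sum_{\pi\in\mathbf T}q^{\area(\pi)}t^{\dinv(\pi)}$. By definition $\mathcal T(q,t)=\mathcal C_{r/s}-q\mathcal N$, so Theorem \ref{ct} gives $\mathcal T(t,q)=\mathcal C_{r/s}-t\mathcal N$. Eliminating $\mathcal N$,
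\[
\mathcal C_{r/s}=\frac{q\,\mathcal T(t,q)-t\,\mathcal T(q,t)}{q-t}=\sum_{\pi\in\mathbf T}\sym\bigl(\area(\pi),\dinv(\pi)\bigr).
\]
Since $\sym(a,b)$ is homogeneous of degree $a+b$, Claim \ref{degr} identifies the second statement with the part of this identity of degree $M-d$.
\end{proof}

It remains to give the instructions promised in Result \ref{res}. Call $(\area,\dinv)$ the \emph{type} of a path, and order paths lexicographically by their steps. By Theorem \ref{ct}, the following rules define involutions $\varphi$ of $\mathbf D$ and $\psi$ of $\mathbf D\setminus\mathbf T$.
\begin{itemize}
\item $\varphi$ sends the $j$th path of type $(a,b)$ to the $j$th path of type $(b,a)$.
\item $\psi$ sends the $j$th non-maximal path of type $(a+1,b)$ to the $j$th non-maximal path of type $(b+1,a)$.
\end{itemize}

\begin{corollary}
For any $(r,s,d)$, Procedure \ref{pro} is carried out as follows. Start a string at each element of $\mathbf T^d$. If the current path $\pi$ has $\varphi(\pi)\in\mathbf T$, stop; otherwise move to $\psi\varphi(\pi)$. Use $\varphi$ as the bijection in step (2).
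\end{corollary}

\begin{proof}
Both involutions preserve $\area+\dinv$. The move $\psi\varphi$ is a bijection from $\mathbf D^d\setminus\varphi(\mathbf T^d)$ to $\mathbf D^d\setminus\mathbf T^d$, and it changes type $(a,b)$ to $(a+1,b-1)$. Its inverse lowers $\area$, so undoing the move repeatedly leads from any path in $\mathbf D^d$ to a unique element of $\mathbf T^d$. Thus the strings partition $\mathbf D^d$. Their last elements are the paths at which the move is undefined, and these form $\varphi(\mathbf T^d)$. Finally, $\varphi$ exchanges $\area$ and $\dinv$.
\end{proof}

\end{document}
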